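\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\title{A Converse Theorem for Endoscopic Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fK}{\mathfrak K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Waldspurger and Ng\^o, $\kappa$-orbital integrals on a $p$-adic reductive Lie algebra transfer to stable orbital integrals on endoscopic Lie algebras, compatibly with Fourier transforms. We prove the converse for all quasi-split groups and all $p$: a group that receives such a transfer is endoscopic, up to isogeny and non-standard endoscopy. For unitary, symplectic and special orthogonal groups we prove more. The Langlands--Shelstad factor is, up to a scalar, the only function of any kind that defines a smooth transfer compatible with Fourier transforms. Moreover, the endoscopic decomposition of cuspidal orbital integrals is their decomposition into simple modules under the Fourier transform and the stably invariant functions.
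\end{abstract}

\tableofcontents

\section{Introduction}

Waldspurger conjectured the following statement in \cite{W1} and reduced it to the fundamental lemma in \cite{W2}, \cite{W3}. It became a theorem with the work of Ng\^o \cite{Ng}.

\begin{theorem}[Waldspurger, Ng\^o]\label{WN}
Let $G$ be a connected reductive group over a $p$-adic field and $H$ an endoscopic group of $G$. Match orbital integrals on $\fg$ with stable orbital integrals on $\fh$ by means of the Langlands--Shelstad transfer factor.

$\mathbf 1$. Every $f\in C_c^\infty(\fg)$ matches some $f^H\in C_c^\infty(\fh)$.

$\mathbf 2$. There is a constant $c\neq0$ such that, if $f$ matches $f^H$, then $\cF f$ matches $c\,\cF f^H$.
\end{theorem}

For unitary groups, Xiao \cite{X} deduced this from the Jacquet--Rallis transfer. Kazhdan and Varshavsky \cite{KV} showed that it implies the fundamental lemma.

The two assertions belong to harmonic analysis, but $H$ and the transfer factor are constructed from the dual group. Langlands and Shelstad remark in the introduction of \cite{LS} that the origins of endoscopic groups ``lie beyond the periphery of harmonic analysis''. In this paper we show that the two assertions characterize these groups.

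Let $G$ be quasi-split. A \emph{companion} of $G$ is a quasi-split group $H$ whose Cartan subalgebra is identified with that of $G$, in such a way that $W_H\subset W_G$ and the Galois actions agree modulo $W_G$ (definition \ref{companion}). This allows one to map stable classes of $\fh$ to stable classes of $\fg$. Endoscopic groups are companions, and so are all quasi-split reductive subgroups of maximal rank. Two companions are \emph{equivalent} if their varieties of stable classes are isomorphic over that of $G$. Equivalent companions differ by isogenies and by Waldspurger's non-standard endoscopy \cite{W4}, as $\mathrm{Sp}(2n)$ and $\mathrm{SO}(2n+1)$ do.

A \emph{transfer factor} for $H$ will mean any function $\Delta(b,X)$, of a stable class $b$ in $\fh$ and a matching regular semisimple class $X$ in $\fg$, for which both assertions of theorem \ref{WN} hold. No continuity is assumed. We say that $\Delta$ is of \emph{$\kappa$-type} if, for each $b$, it expresses the stable orbital integral at $b$ as a multiple of a $\kappa_b$-orbital integral. The character $\kappa_b$ and the multiple may depend on $b$ in any way.

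\begin{theorem}[Main Theorem]\label{main}
Let $G$ be any quasi-split group, and put $\widetilde G=G_{\mathrm{sc}}\times Z(G)^0$. Suppose that a companion $H$ admits a nonzero transfer factor $\Delta$ of $\kappa$-type. Then $H$ is equivalent to an endoscopic group of $\widetilde G$, and $\Delta$ is determined up to a scalar by the characters $\kappa_b$.
\end{theorem}

For instance, the subgroups of type $A_2$ in $G_2$ and of type $D_4\times D_4$ or $A_2^4$ in $E_8$ receive no such transfer. For classical groups we need no hypothesis on the shape of $\Delta$.

\begin{theorem}\label{classical}
Let $G$ be a quasi-split unitary, symplectic or special orthogonal group. Suppose that a companion $H$ admits a nonzero transfer factor $\Delta$. Then $H$ is equivalent to an endoscopic group of $G$, and $\Delta$ is a constant multiple of the Langlands--Shelstad factor.
\end{theorem}

The proof of theorem \ref{classical} also describes endoscopy without reference to any second group. Let $\cI_\cusp(G)$ be the space of orbital integrals on $\fg$ that vanish off the elliptic set, and $\cS_\cusp(G)$ its stable analogue. The Fourier transform and the locally constant functions on $\fg/\!/G$ act on both spaces.

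\begin{theorem}\label{simple}
For every quasi-split $G$, the module $\cS_\cusp(G)$ is simple. If $G$ is as in theorem \textup{\ref{classical}}, the summands of $\cI_\cusp(G)$ attached to the elliptic endoscopic data are simple and pairwise non-isomorphic.
\end{theorem}

The decomposition itself is due to Waldspurger and Arthur (see \cite{Ar} and \cite[I.4]{MW}). What is new is that it cannot be refined. In particular, within each summand, one nonzero pair of matching functions generates all the others.

\bigbreak

Let us describe the proof. We compare an unknown transfer factor with the endoscopic ones in three regions. At infinity, the kernel of the Fourier transform is given by stationary phase. This forces the coefficients of the comparison to have constant absolute value on each Cartan subalgebra, and to be invariant under dilation by squares. Near a singular element, the degrees of the Shalika germs then tell us which roots $H$ has. Near $0$, the regular germ ties the different Cartan subalgebras together. For classical groups this determines everything. In general it shows that $H$ has the same maximal tori as some endoscopic group, and the same discriminant on the elliptic ones. We conclude by an argument about root systems with Galois action.

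\bigbreak

We use theorem \ref{WN} throughout, and do not reprove it. The other ingredients are Harish-Chandra's theory of germs, Howe's finiteness theorem, and Waldspurger's asymptotic formula for the Fourier kernel. They are stated in section \ref{review}. Reading a transfer identity through germ expansions is the method of \cite{X}. Normalizing a factor at a regular nilpotent element goes back to \cite[\S5]{LS} and to Kottwitz \cite{Ko}. The Fourier transform on the space of characteristic polynomials is studied by Cheng \cite{Ch}. Theorem \ref{simple} can be viewed as a $p$-adic counterpart of the results of Wallach \cite{Wl} and Levasseur--Stafford \cite{LSt} on modules over invariant differential operators. We know of no earlier converse to theorem \ref{WN}.

Our results have two limitations. We treat only quasi-split $G$. Also, outside the classical groups, we neither remove the hypothesis of $\kappa$-type nor claim that the characters $\kappa_b$ are unique.

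\bigbreak

Section \ref{setup} sets up the transfer to an arbitrary companion. Sections \ref{inter} and \ref{descent} contain the analysis. We treat classical groups in section \ref{class} and prove the main theorem in section \ref{final}.

Throughout, $F$ is a finite extension of $\mathbb Q_p$, with absolute Galois group $\Gamma$ and a fixed nontrivial additive character $\psi$. Groups are connected and reductive, and $A_G$ is the maximal split central torus of $G$. ``Regular'' means regular semisimple, except in the phrase ``regular nilpotent''.

\section{Review of orbital integrals and Fourier transforms}\label{review}

\subsection{Orbital integrals}

Let $G$ be quasi-split. Fix an invariant non-degenerate symmetric form $\langle\ ,\ \rangle$ on $\fg$. We use self-dual measures on $\fg$ and on its Levi and Cartan subalgebras, and transport them to the groups by the exponential map.

Let $\chi:\fg\to\fc_G=\operatorname{Spec}F[\fg]^G$ be the Chevalley map. By the Kostant section, regular stable classes correspond to regular points of $\fc_G(F)$. On these points, let $da$ be the measure that agrees locally with the measures on the Cartan subalgebras. For regular $X$ with centralizer $T$, put $D_G(X)=\prod_\alpha\alpha(X)$ and
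$$O(X,f)=|D_G(X)|^{1/2}\int_{G(F)/T(F)}f(\Ad(g)X)\,dg,\qquad SO(a,f)=\sum_{X\mapsto a}O(X,f).$$
The sum is over the conjugacy classes in $\chi^{-1}(a)$.

Let $\cI(G)$ and $\cS(G)$ be the spaces of functions $O(\cdot,f)$ and $SO(\cdot,f)$, for $f\in C_c^\infty(\fg)$. These functions are bounded and locally constant, and they vanish outside a compact subset of $\fc_G(F)$. The subspaces $\cI_\cusp(G)$ and $\cS_\cusp(G)$ consist of those that vanish at non-elliptic points.

\subsection{Germ expansions}

\begin{proposition}\label{germs}
Let $T$ be a maximal torus, $X\in\ft$ regular and $Z\in\ft$ arbitrary. Let $2d(Z)$ be the number of roots vanishing at $Z$. Below, $\lambda\in F^{\times2}$ is small.
\begin{enumerate}
\item Every $\varphi\in\cS(G)$ extends continuously to $\fc_G(F)$.
\item For $\varphi\in\cS(G)$, the value $\varphi(Z+\lambda X)$ is a polynomial in $|\lambda|$ of degree at most $d(Z)$.
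\item Let $T$ be elliptic and $\varphi=SO(\cdot,f)$. The coefficient of $|\lambda|^{d(0)}$ in $\varphi(\lambda X)$ is $c_Tf(0)|D_G(X)|^{1/2}$, where $c_T\ne0$ depends only on $T$.
\item Let $T$ be elliptic. There is $\varphi\in\cS_\cusp(G)$, supported in any given neighborhood of $\chi(Z)$, such that $\varphi(Z+\lambda X)$ is a nonzero multiple of $|\lambda|^{d(Z)}$.
\item There is $f_0\geq0$ such that $SO(0,f_0)=1$ and $O(\cdot,f_0)$ is nonzero on at most one class in each stable class.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to a constant, $SO(\cdot,f)$ is the density of $\chi_*(f\,dX)$ with respect to a Haar measure on the affine space $\fc_G(F)$. So (1) is \cite[\S1.4.4]{AA}.

Part (2) follows from descent to the centralizer $G_Z$, the Shalika expansion, and the homogeneity of germs \cite{HC}. The germ of the zero orbit vanishes on non-elliptic elements. On an elliptic torus $T$ it is a fixed nonzero constant divided by $\operatorname{vol}(T(F)/A_G(F))$ \cite{Ro}. This gives (3).

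For (4), take a function on $\fg_Z$ whose integrals over $Z+\mathcal O$ vanish for all nilpotent orbits $\mathcal O\neq0$, and whose value at $Z$ is $1$. By descent, there is an $f$ on $\fg$ with the same orbital integrals near $Z$, and with orbital integrals supported near the class of $Z$. It is cuspidal because $A_{G_Z}=A_G$. The nonzero terms of $SO(Z+\lambda X,f)$ are all equal, and have the required form.

For (5), the conjugates of a Kostant section form an open set, which contains one class from each regular stable class. It also contains a regular nilpotent element, at which $\chi$ is a submersion. Take for $f_0$ a multiple of the characteristic function of a small neighborhood of this element.
\end{proof}

By (3), the number $f(0)$ depends only on $\varphi=SO(\cdot,f)$. We denote it by $\delta(\varphi)$.

\subsection{The Fourier transform}

Let $\cF f(X)=\int_\fg f(Y)\psi(\langle X,Y\rangle)\,dY$.

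\begin{theorem}\label{kernel}
The Fourier transform has the following properties.
\begin{enumerate}
\item \textup{(Harish-Chandra, Howe \cite{HC})} There is a locally constant function $\hat\imath$ of two regular elements such that
$$O(X,\cF f)=\int\sum_{Y\mapsto b}\hat\imath(X,Y)\,O(Y,f)\,db.$$
For $X$ and $Y$ over a compact subset of $\fc_G(F)$, the kernel $\hat\imath$ is bounded and of finite rank.
\item \textup{(\cite[Corollaire 1.6]{W2})} The sum $K(a,b)=\sum_{X\mapsto a}\hat\imath(X,Y)$ does not depend on the choice of $Y$ over $b$.
\item \textup{(\cite[Proposition VIII.1]{W1})} Let $X,Y$ be regular, and let $\ft$ be the centralizer of $Y$. For $|\mu|$ large,
$$\hat\imath(\mu X,Y)=\sum_{X'\in\ft\cap\Ad(G(F))X}\gamma(\mu X',Y)\,\psi(\mu\langle X',Y\rangle).$$
Here $\gamma(X',Y)$ is the Weil index of the symmetric form $\langle[\,\cdot\,,X'],[Y,\,\cdot\,]\rangle$ on $\fg/\ft$.
\end{enumerate}
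\end{theorem}

We shall use three properties of $\gamma$. It has absolute value $1$, it is locally constant, and it is unchanged when either argument is multiplied by a square.

By (1) and (2), $\cF$ acts on $\cI(G)$ and on $\cS(G)$, with $\cF^4=1$. The Weyl integration formula gives
\begin{equation}\label{weyl}
\delta(\cF\varphi)=\int|D_G(a)|^{1/2}\varphi(a)\,da\qquad(\varphi\in\cS(G)).
\end{equation}
For a Levi subgroup $M$, restriction of functions maps $\cI(G)$ to $\cI(M)$ and $\cS(G)$ to $\cS(M)$. These maps are given by parabolic descent, so they commute with $\cF$ \cite[I.7]{W1}. Hence $\cF$ preserves the cuspidal subspaces.

\section{Transfer to an arbitrary group}\label{setup}

\subsection{Companions and transfer factors}

Let $T_G$ be the universal Cartan torus of $G$, and $W_G$ its Weyl group.

\begin{definition}\label{companion}
A companion of $G$ is a quasi-split group $H$ with an isomorphism $\iota:X_*(T_H)\otimes\mathbb Q\to X_*(T_G)\otimes\mathbb Q$ such that
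$$\iota W_H\iota^{-1}\subset W_G,\qquad \iota\sigma\iota^{-1}\sigma^{-1}\in W_G\quad(\sigma\in\Gamma).$$
It determines a finite $F$-morphism $\nu:\fc_H\to\fc_G$. Two companions $H_1,H_2$ are equivalent if $\fc_{H_1}$ and $\fc_{H_2}$ are $F$-isomorphic over $\fc_G$.
\end{definition}

We give $\fh$ the invariant form for which $\iota$ is an isometry. A Levi subgroup of a companion is again a companion.

\begin{definition}
Let $\Delta(b,X)$ be a function of $b\in\fc_H(F)$ and of a regular class $X$ in $\fg$ with $\chi(X)=\nu(b)$. It is a transfer factor if
$$\Delta\varphi(b)=\sum_{X\mapsto\nu(b)}\Delta(b,X)\varphi(X)$$
defines a map $\cI(G)\to\cS(H)$, and $\Delta\cF=c\,\cF\Delta$ for some $c\neq0$. It is of $\kappa$-type if each function $X'\mapsto\Delta(b,X')$ is a multiple of a character of $\operatorname{inv}(X,X')$.
\end{definition}

Here $X$ is any fixed class over $\nu(b)$, with centralizer $T$. The element $\operatorname{inv}(X,X')$ of $\ker(H^1(F,T)\to H^1(F,G))$ is the relative position of $X'$. We write $\fK(T)$ for the group of characters of this kernel.

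\subsection{Lifts of a torus}

Let $T$ be a maximal torus of $G$, with root system $R$ and Weyl group $W$ over $\overline F$. A \emph{subsystem} of $R$ is a subset stable under its own reflections. For $Z\in\ft$, let $R_Z$ be the set of roots vanishing at $Z$. The sets $R_Z$ are exactly the intersections of $R$ with $\Gamma$-stable subspaces of $X^*(T)\otimes\mathbb Q$. We call them \emph{rational Levi subsystems}.

Let $\Xi_H(T)$ be the set of $F$-morphisms $j:\ft\to\fc_H$ with $\nu\circ j=\chi|_\ft$. We call them \emph{lifts}. Put
$$R_j=\{\alpha\in R:\ j\circ s_\alpha=j\}.$$
This is a $\Gamma$-stable subsystem. Let $W_j$ be its Weyl group.

\begin{lemma}\label{lifts}
Lifts have the following properties.
\begin{enumerate}
\item For regular $X\in\ft$, the map $j\mapsto jX$ is a bijection from $\Xi_H(T)$ onto the set of $F$-points of $\nu^{-1}(\chi(X))$.
\item A lift $j$ identifies $\ft$ isometrically with a Cartan subalgebra of $\fh$, whose torus is isogenous to $T$. The roots of $H$ become multiples of the elements of $R_j$.
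\item Let $j_1,j_2$ be lifts to $H_1,H_2$. If $R_{j_1}=wR_{j_2}$ with $w\in W^\Gamma$, then $H_1$ and $H_2$ are equivalent.
\item The twist of $T$ by a cocycle with values in $W_j$ is again a maximal torus of $G$, and $j$ defines a lift of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\overline F$, the lifts and the points of the fiber are both indexed by $W_H\backslash W_G$. Evaluation at $X$ is $\Gamma$-equivariant, so (1) holds.

For (2), use the Kostant section to choose $Y\in\fh$ over $jX$. Among the identifications of $\ft$ with the centralizer of $Y$ that are deduced from $\iota$ and $W$, exactly one sends $X$ to $Y$. By uniqueness it is defined over $F$. The same argument, with the Kostant section of $\fg$, proves (4). Finally, $j$ identifies $\fc_H$ with $\ft/W_j$, which gives (3).
\end{proof}

We call $j$ \emph{elliptic} if the corresponding torus of $H$ is elliptic, that is, if $\dim A_T=\dim A_H$.

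\subsection{The endoscopic case}\label{endo}

Up to equivalence, endoscopic groups are the companions with a lift $j$ such that
\begin{equation}\label{crit}
R_j=\{\alpha\in R:\ s(\alpha^\vee)=1\}\quad\text{for some }s\in\widehat T^\Gamma=\operatorname{Hom}(X_*(T),\mathbb C^\times)^\Gamma .
\end{equation}
Our orbital integrals are normalized, so we omit the term $\Delta_{IV}$ from the Langlands--Shelstad factor. That factor then has absolute value $1$. By theorem \ref{WN}, it is a transfer factor of $\kappa$-type.

Fix $f_0$ as in proposition \ref{germs}(5), and put $\varphi_0=O(\cdot,f_0)$. For any transfer factor, define
$$\ell(\Delta)=(\Delta\varphi_0)(0),$$
using continuity on $\fc_H(F)$. A Langlands--Shelstad factor has $|\ell(\Delta)|=1$. We always rescale it so that $\ell(\Delta)=1$.

Given $T$, let $M$ be the centralizer of $A_T$ and $R_M\subset R$ its root system. Then $T$ is elliptic in $M$, and $\fK(T)=\widehat T^\Gamma/Z(\widehat M)^\Gamma$. Each $\kappa\in\fK(T)$ determines an elliptic endoscopic group $H_\kappa$ of $M$, which is also an endoscopic group of $G$. It comes with an elliptic lift $j_\kappa$, whose subsystem is
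$$R_\kappa=\{\alpha\in R_M:\ \kappa(\alpha^\vee)=1\}.$$
Let $\Delta_\kappa$ be its Langlands--Shelstad factor, and put $\varphi^\kappa(X)=\Delta_\kappa\varphi(j_\kappa X)$ for regular $X\in\ft$. This is the $\kappa$-orbital integral, up to a factor of absolute value $1$.

The functions $\Delta_\kappa(j_\kappa X,\cdot)$ form an orthogonal basis of the functions on the set of classes stably conjugate to $X$. So for any transfer factor $\Delta$ and any lift $j$ there is a unique expansion
\begin{equation}\label{expand}
\Delta\varphi(jX)=\sum_{\kappa\in\fK(T)}c_{j\kappa}(X)\,\varphi^\kappa(X).
\end{equation}
Our task is to determine the coefficients $c_{j\kappa}$.

\section{Intertwining operators}\label{inter}

\subsection{Modules and adjoints}

For a Levi subgroup $M$ of $G$, let $\cI_M$ be the subspace of $\cI_\cusp(M)$ invariant under the normalizer of $M$ in $G(F)$. We regard its elements as functions on the regular classes of $\fg$ that are elliptic in a conjugate of $M$.

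By a \emph{module} we mean one of the spaces $\cI_M$, or a space $\cS_\cusp(L)$ with $L$ a companion of $G$. A module consists of locally constant functions on a finite covering of an open subset of the regular part of $\fc_G(F)$. It contains all such functions with compact support. It carries the operator $\cF$ and an action of the locally constant functions on $\fc_G(F)$. A \emph{submodule} is a subspace stable under both.

An \emph{intertwiner} is a linear map $\Phi$ between modules that commutes with these functions and satisfies $\Phi\cF=c\,\cF\Phi$ for some $c\neq0$. It acts fiber by fiber over $\fc_G(F)$. Indeed, if $\varphi$ vanishes over a regular point, then $1_U\varphi=0$ for a neighborhood $U$ of that point, and so $1_U\Phi\varphi=0$.

\begin{lemma}\label{adjoint}
Each module has an inner product for which $\cF$ is unitary. It is given by integration against a positive weight that is constant on each Cartan subalgebra. Moreover:
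\begin{enumerate}
\item The adjoint of a bounded intertwiner is an intertwiner.
\item Let $V$ be a nonzero submodule of a module $V_0$. If every intertwiner $V_0\to V_0$ acts on $V$ by a scalar, then $V$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to construct the inner product on $\cI_\cusp(G)$ and $\cS_\cusp(G)$, for every quasi-split $G$. For elliptic $X$ with centralizer $T$, put $m(X)=\operatorname{vol}(T(F)/A_G(F))$. Let $f_1,f_2$ be supported on the regular elliptic set. The integral
$$\int_{G(F)/A_G(F)}\int_\fg f_1(X)\,\cF f_2(\Ad(g)X)\,dX\,dg$$
converges absolutely, and it is symmetric in $f_1,f_2$ by Parseval's formula. Hence $m(X)\hat\imath(X,Y)$ is symmetric on elliptic elements. Summing over stable classes, we find that $m(a)|\fK(T)|^{-1}K(a,b)$ is symmetric too. So $\cF$ is symmetric for the bilinear forms with weights $m$ and $m|\fK(T)|^{-1}$. Since $\overline{\cF\varphi}=\cF^{-1}\overline\varphi$, it is unitary.

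For $U\subset\fc_G(F)$ compact and open, put $Q_U=1_U\cF^{-1}1_U\cF$. Every vector of a module is fixed by $Q_U$ when $U$ is large. By theorem \ref{kernel}(1), $Q_U$ has finite rank, so it maps the Hilbert completion of the module into the module itself. A bounded operator between completions that satisfies the intertwining relations commutes with $Q_U$. It therefore restricts to an intertwiner. This proves (1).

For (2), let $N\subset V$ be a nonzero submodule. The orthogonal projection onto the closure of $N$ satisfies the intertwining relations, so it restricts to an intertwiner of $V_0$. It is then the identity on $V$, and $N$ is dense in $V$. As $Q_UV$ is finite dimensional, $Q_UV=Q_UN\subset N$ for all $U$. Hence $N=V$.
\end{proof}

\subsection{Behavior along a torus}

Let $\Phi:\cS_\cusp(L_1)\to\cS_\cusp(L_2)$ be an intertwiner. Let $T$ be a maximal torus of $G$ with elliptic lifts to $L_1$ and to $L_2$. For regular $X\in\ft$ and $j_2\in\Xi_{L_2}(T)$, we can write
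$$\Phi\varphi(j_2X)=\sum_{j_1\in\Xi_{L_1}(T)}\Phi_{j_2j_1}(X)\,\varphi(j_1X).$$
Testing on characteristic functions shows that the entries $\Phi_{j_2j_1}$ are locally constant.

\begin{proposition}\label{along}
The function $|\Phi_{j_2j_1}|$ is constant on the regular set of $\ft$. Moreover $\Phi_{j_2j_1}(\lambda X)=\Phi_{j_2j_1}(X)$ for $\lambda\in F^{\times2}$.
\end{proposition}

\begin{proof}
Let $K_i$ be the stable kernel of $L_i$. Fix a regular $X\in\ft$, and let $Y\in\ft$ be regular. Apply $\Phi\cF=c\,\cF\Phi$ to the characteristic function of a small neighborhood of $j_1Y$, and evaluate at $j_2(\mu X)$. We get
\begin{equation}\label{kid}
\sum_{k_1}\Phi_{j_2k_1}(\mu X)\,K_1(k_1(\mu X),j_1Y)=c\sum_{k_2}K_2(j_2(\mu X),k_2Y)\,\Phi_{k_2j_1}(Y).
\end{equation}
Now let $\mu$ be a large square. Summing theorem \ref{kernel}(3) over a stable class gives, for $j,k\in\Xi_{L_i}(T)$,
\begin{equation}\label{phase}
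K_i(j(\mu X),kY)=\sum_{w\in W^\Gamma,\ k\circ w=j}\gamma_k(wX,Y)\,\psi(\mu\langle wX,Y\rangle).
\end{equation}
Here $\gamma_k$ is the Weil index for $L_i$, transported to $\ft$ by $k$.

For each $N$, the regular $Y$ for which all the identities (\ref{phase}) hold whenever $|\mu|\geq N$ form a closed subset of the regular set. By Baire's theorem, the union $\Omega$ of the interiors of these subsets is dense.

Take $Y_0\in\Omega$. Let $Y$ vary in a small neighborhood of $Y_0$, on which the Weil indices and the entries of $\Phi$ are constant. Substitute (\ref{phase}) in (\ref{kid}). For large $\mu$, the characters $Y\mapsto\psi(\mu\langle wX,Y\rangle)$ are linearly independent on this neighborhood. The coefficients of the character with $w=1$ give
$$\Phi_{j_2j_1}(\mu X)\,\gamma_{j_1}(X,Y_0)=c\,\gamma_{j_2}(X,Y_0)\,\Phi_{j_2j_1}(Y_0).$$
One $\mu$ serves for any two points of $\Omega$. So the locally constant function
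$$Y\mapsto\Phi_{j_2j_1}(Y)\,\gamma_{j_2}(X,Y)/\gamma_{j_1}(X,Y)$$
is constant on $\Omega$, hence on the whole regular set. Both claims follow from the properties of $\gamma$.
\end{proof}

There are finitely many conjugacy classes of maximal tori, so $\Phi$ is bounded. Its adjoint is then an intertwiner, whose entries are positive multiples of the $\overline{\Phi_{j_2j_1}}$.

\subsection{Behavior at singular elements}

\begin{proposition}\label{singular}
If $\Phi_{j_2j_1}\neq0$, then $R_{j_1}$ and $R_{j_2}$ contain the same rational Levi subsystems.
\end{proposition}

\begin{proof}
Suppose $R_Z\subset R_{j_1}$. The stabilizer of $Z$ in $W$ is the Weyl group of $R_Z$, so it lies in $W_{j_1}$. Hence no other lift to $L_1$ takes the value $j_1Z$ at $Z$.

Choose $\varphi\in\cS_\cusp(L_1)$ as in proposition \ref{germs}(4), with support close to $j_1Z$. For small squares $\lambda$,
$$\Phi\varphi(j_2(Z+\lambda X))=\Phi_{j_2j_1}(Z+\lambda X)\,\varphi(j_1(Z+\lambda X)).$$
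By proposition \ref{along}, the absolute value of the right side is a nonzero multiple of $|\lambda|^{|R_Z|/2}$. By proposition \ref{germs}(2), the left side is a polynomial in $|\lambda|$ of degree at most $|R_Z\cap R_{j_2}|/2$. Therefore $R_Z\subset R_{j_2}$. For the reverse implication, apply this to the adjoint of $\Phi$.
\end{proof}

\section{Parabolic descent}\label{descent}

Let $\Delta$ be a transfer factor for $H$, and let $j\in\Xi_H(T)$. Let $M$ be the centralizer of $A_T$. Let $L$ be the Levi subgroup of $H$ in which the torus attached to $j$ is elliptic. Then $j$ comes from an elliptic lift to $L$, whose subsystem is $R_j\cap R_M$.

Every $\varphi\in\cI_M$ is the restriction of some $\widetilde\varphi\in\cI(G)$ that vanishes on all tori of split rank greater than $\dim A_M$. This is \cite[I.4.2]{MW}. It is stated there for groups, and passes to Lie algebras by a dilation and the exponential map. The restriction of $\Delta\widetilde\varphi$ to $L$ is cuspidal and depends only on $\varphi$. Since restriction commutes with $\cF$, we obtain an intertwiner
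$$\Delta^L:\cI_M\longrightarrow\cS_\cusp(L),$$
given by the same formula as $\Delta$. For $\Delta_\kappa$ we have $L=H_\kappa$, and we keep the notation $\Delta_\kappa$ for this intertwiner.

\begin{proposition}\label{coeff}
The coefficients $c_{j\kappa}$ in \textup{(\ref{expand})} have constant absolute value and are invariant under $F^{\times2}$. In particular $\Delta$ is bounded. If $c_{j\kappa}\neq0$, then $R_j\cap R_M$ and $R_\kappa$ contain the same rational Levi subsystems.
\end{proposition}

\begin{proof}
The intertwiner $\Delta_\kappa$ is bounded, so $\Delta^L\Delta_\kappa^*:\cS_\cusp(H_\kappa)\to\cS_\cusp(L)$ is an intertwiner. By orthogonality of characters, its entry at $(j,j_\kappa)$ is a positive constant times $c_{j\kappa}$. Apply propositions \ref{along} and \ref{singular}.
\end{proof}

\begin{proposition}\label{unique}
Let $\Delta$ be a nonzero transfer factor of $\kappa$-type. Then $\ell(\Delta)\neq0$. For every $T$ and every $j\in\Xi_H(T)$, there is a character $\kappa_j\in\fK(T)$ such that
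$$\Delta\varphi(jX)=\ell(\Delta)\,\varphi^{\kappa_j}(X)\qquad(\varphi\in\cI(G),\ X\in\ft\text{ regular}).$$
\end{proposition}

\begin{proof}
For each $X$, at most one $c_{j\kappa}(X)$ is nonzero. These functions have constant absolute value. So there is a $\kappa$, independent of $X$, such that all the other coefficients vanish. For $\lambda\in F^{\times2}$ we then have
$$\Delta\varphi_0(j(\lambda X))=c_{j\kappa}(X)\,\Delta_\kappa\varphi_0(j_\kappa(\lambda X)).$$
Letting $\lambda\to0$ gives $c_{j\kappa}(X)=\ell(\Delta)$. This holds for all $T$ and $j$, so $\ell(\Delta)\neq0$.
\end{proof}

Suppose that $\Delta$ is of $\kappa$-type and $\ell(\Delta)=1$. For regular $X\in\ft$, put
$$v^H_\kappa(X)=\sum_{j\in\Xi_H(T),\ \kappa_j=\kappa}|D_H(jX)|^{1/2}.$$
Formula (\ref{weyl}) for $H$ becomes
\begin{equation}\label{positive}
\delta(\cF\Delta\varphi)=\int_{\fc_G(F)}\ \sum_{\kappa\in\fK(T)}v^H_\kappa(X)\,\varphi^\kappa(X)\,da,
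\end{equation}
where $X$ is any element over $a$ and $T$ is its centralizer. There is no cancellation in $v_\kappa^H$. Take $\varphi$ supported near one regular stable class. We see that the linear form $\delta\circ\Delta$ is nonzero, and that it determines the functions $v_\kappa^H$ up to a common scalar. In the same way, $\delta\circ\Delta_\kappa$ is nonzero on $\cI_M$.

\section{Classical groups}\label{class}

In this section $G$ is a quasi-split unitary, symplectic or special orthogonal group.

\subsection{Stable conjugacy}

Let $T$ be elliptic in the Levi subgroup $M$. Then $R_M=R_{\mathrm{GL}}\sqcup R_0$. Here $R_{\mathrm{GL}}$ comes from the general linear factors of $M$, and $R_0$ comes from a group of the same kind as $G$. Write $R_0$ in the usual coordinates $e_1,\dots,e_r$. The group $\Gamma$ permutes the pairs $\pm e_i$, and each $e_i$ is $\Gamma$-conjugate to $-e_i$.

For $I\subset\{1,\dots,r\}$, let $R_0(I)$ be the set of roots involving only the $e_i$ with $i\in I$. If $I$ is $\Gamma$-stable, this is a rational Levi subsystem. So is $R_{\mathrm{GL}}$. We also put $D(I)=\{\pm e_i\pm e_k:\ i,k\in I,\ i\neq k\}$.

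A character $\kappa\in\fK(T)$ is a $\Gamma$-invariant vector of signs, taken up to an overall sign unless $G$ is symplectic. Let $I$ and $I'$ be the sets of indices where the sign is $+$ and $-$. Then
$$R_\kappa=\begin{cases}R_{\mathrm{GL}}\sqcup R_0(I)\sqcup D(I')&\text{if $G$ is symplectic,}\\ R_{\mathrm{GL}}\sqcup R_0(I)\sqcup R_0(I')&\text{otherwise.}\end{cases}$$
In both cases, $\kappa$ is determined by the rational Levi subsystems contained in $R_\kappa$.

\subsection{The simple modules}

Let $M'$ be an elliptic endoscopic datum of $M$. We say that $(T,\kappa)$ \emph{belongs} to $M'$ if $\kappa=\kappa_j$ for some $j\in\Xi_{M'}(T)$. Let $\cI_M[M']$ be the space of $\varphi\in\cI_M$ such that $\varphi^\kappa=0$ unless $(T,\kappa)$ belongs to $M'$.

\begin{theorem}\label{decomp}
The module $\cI_M$ is the direct sum of the distinct spaces $\cI_M[M']$. Each of them is a simple submodule, on which every intertwiner $\cI_M\to\cI_M$ acts by a scalar.
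\end{theorem}

\begin{proof}
Let $\Phi:\cI_M\to\cI_M$ be an intertwiner, and write
$$(\Phi\varphi)^{\kappa'}(X)=\sum_\kappa\Phi_{\kappa'\kappa}(X)\,\varphi^\kappa(X).$$
Up to a positive constant, $\Phi_{\kappa'\kappa}$ is the entry of $\Delta_{\kappa'}\Phi\Delta_\kappa^*$ at $(j_{\kappa'},j_\kappa)$. By proposition \ref{singular}, it vanishes unless $\kappa'=\kappa$. By proposition \ref{along}, it is invariant under $F^{\times2}$.

Let $\Delta':\cI_M\to\cS_\cusp(M')$ be the endoscopic transfer. By (\ref{positive}) there is a $\varphi$ with $\delta(\Delta'\varphi)\neq0$. For an elliptic lift $j$ to $M'$, with $\kappa=\kappa_j$, we have
$$\Delta'\Phi\varphi(j(\lambda X))=\Phi_{\kappa\kappa}(X)\,\Delta'\varphi(j(\lambda X))\qquad(\lambda\in F^{\times2}).$$
Compare the terms of top degree, using proposition \ref{germs}(3). We get
$$\Phi_{\kappa\kappa}(X)=\delta(\Delta'\Phi\varphi)/\delta(\Delta'\varphi).$$
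So $\Phi_{\kappa\kappa}$ is one constant on all the pairs that belong to $M'$.

Apply this to $\Delta'^*\Delta'$. That operator multiplies $\varphi^\kappa$ by a positive number if $(T,\kappa)$ belongs to $M'$, and by zero otherwise. Hence it is a multiple of the projection onto $\cI_M[M']$. It also follows that two data with one pair in common have all their pairs in common. This gives the direct sum. Simplicity follows from lemma \ref{adjoint}(2).
\end{proof}

\begin{proof}[Proof of theorem \ref{simple}]
Each pair $(T,\kappa)$ with $T$ elliptic in $G$ belongs to exactly one isomorphism class of elliptic endoscopic data. So the second assertion is theorem \ref{decomp} with $M=G$.

For the first, let $G$ be any quasi-split group. By proposition \ref{along}, an intertwiner from $\cS_\cusp(G)$ to itself is multiplication by a function invariant under $F^{\times2}$. By parts (3) and (4) of proposition \ref{germs}, this function is constant. Apply lemma \ref{adjoint}(2).
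\end{proof}

\subsection{Classification of transfer factors}

\begin{proposition}\label{roots}
Let $\Delta$ be any transfer factor. If $c_{j\kappa}\neq0$, then $R_j\cap R_M=R_\kappa$.
\end{proposition}

\begin{proof}
Put $S=R_j\cap R_M$. By proposition \ref{coeff}, $S$ and $R_\kappa$ contain the same rational Levi subsystems.

\textbf{Case 1.} $G$ is not symplectic. Then $S\supset R_\kappa$. Any further root of $S$ has the form $\pm e_i\pm e_k$ with $i\in I$ and $k\in I'$. The Weyl group of $R_\kappa$ is transitive on such roots up to sign, unless $R_0$ is of type $D_2$. So if there is a further root, then either $S=R_M$, or $R_0$ is of type $D_2$ and $S\cap R_0$ is of type $A_1$. In both cases $S$ is itself a rational Levi subsystem. Then $S\subset R_\kappa$, a contradiction.

\textbf{Case 2.} $G$ is symplectic. Let $L$ and $\Delta^L$ be as in section \ref{descent}, and put $V=\cI_M[H_\kappa]$. Since $c_{j\kappa}\ne0$, the map $\Delta^L$ is nonzero on $V$. By theorem \ref{decomp}, $(\Delta^L)^*\Delta^L$ acts on $V$ by a scalar $u>0$.

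First we show $|S|\geq|R_\kappa|$. Take $\varphi\in V$ with $\delta(\Delta_\kappa\varphi)\neq0$. Evaluate the identity
$$u\,\Delta_\kappa\varphi=\big(\Delta_\kappa(\Delta^L)^*\big)(\Delta^L\varphi)$$
at $j_\kappa(\lambda X)$. The left side is a polynomial in $|\lambda|$ of degree $|R_\kappa|/2$. By proposition \ref{along}, the right side has degree at most $|S|/2$.

Next we count the long roots of $S$. Twist $T$ by a cocycle in the Weyl group of $D(I')$, so that $\Gamma$ acts on each $e_k$ with $k\in I'$ by a nontrivial quadratic character. No twist is needed if $|I'|\leq1$. If $|I'|\geq2$, such a twist exists because any character of order at most $2$ is a product of $|I'|$ nontrivial quadratic characters. We get a pair $(T',\kappa')$ that belongs to $H_\kappa$.

Since $u>0$, there is a lift $j'$ of $T'$ to $L$ with $c_{j'\kappa'}\neq0$. On $T'$, each set $\{\pm2e_k\}$ with $k\in I'$ is a rational Levi subsystem not contained in $R_{\kappa'}$. So $R_{j'}$ contains none of them, while it does contain $R_0(I)$. Thus $R_{j'}$ has exactly $2|I|$ long roots. The same holds for $S$, which is conjugate to $R_{j'}$ over $\overline F$.

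It follows that the long roots of $S$ are those of $R_0(I)$. So $S$ contains no root $\pm e_i\pm e_k$ with $i\in I$ and $k\in I'$, because the reflection in such a root sends $2e_i$ to $\pm2e_k$. Hence $S\subset R_\kappa$, and equality follows by counting.
\end{proof}

\begin{proof}[Proof of theorem \ref{classical}]
The subsystem $R_\kappa$ determines $\kappa$. So proposition \ref{roots} shows that $\Delta$ is of $\kappa$-type. By proposition \ref{unique}, every lift $j$ has a character $\kappa_j$. It is the unique character with $R_{\kappa_j}=R_j\cap R_M$.

Take an elliptic lift $j$ and put $\kappa=\kappa_j$. Then $R_j=R_\kappa$, so $H$ is equivalent to $H_\kappa$. Identify $\fc_H$ with $\fc_{H_\kappa}$. The description of the characters applies to $\Delta_\kappa$ as well as to $\Delta$. So the two factors have the same character at every lift of every torus. Proposition \ref{unique} gives $\Delta=\ell(\Delta)\Delta_\kappa$.
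\end{proof}

\section{Proof of the main theorem}\label{final}

Let $G$ be any quasi-split group, and $\Delta$ a nonzero transfer factor of $\kappa$-type for $H$. The uniqueness assertion of theorem \ref{main} is contained in proposition \ref{unique}.

An orbital integral for $G$ is the sum of the orbital integrals for $\widetilde G$ over the $\widetilde G(F)$-classes in the given class. So $\Delta$ is also a transfer factor of $\kappa$-type for $\widetilde G$. We may therefore assume that $G=\widetilde G$ and $\ell(\Delta)=1$.

\subsection{Comparison with an endoscopic group}

\begin{proposition}\label{compare}
There is an endoscopic group $H'$ of $G$ with the following properties.
\begin{enumerate}
\item[(a)] Let $T$ be a maximal torus and $Z\in\ft$. There is $j\in\Xi_H(T)$ with $R_Z\subset R_j$ if and only if there is $j'\in\Xi_{H'}(T)$ with $R_Z\subset R_{j'}$.
\item[(b)] For every elliptic $j'\in\Xi_{H'}(T)$, there is $j\in\Xi_H(T)$ such that $|R_j\cap R_Z|=|R_{j'}\cap R_Z|$ for all $Z\in\ft$.
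\end{enumerate}
\end{proposition}

\begin{proof}
Choose an elliptic lift $j_0$ to $H$, and put $\kappa_0=\kappa_{j_0}$. Let $H'=H_{\kappa_0}$ and $\Delta'=\Delta_{\kappa_0}$. Then $\dim A_H=\dim A_{H'}$, and
$$\Delta\varphi(j_0(\lambda X))=\Delta'\varphi(j_{\kappa_0}(\lambda X))\qquad(\varphi\in\cI(G)).$$
By (\ref{positive}), both $\delta\circ\Delta$ and $\delta\circ\Delta'$ are nonzero. Proposition \ref{germs}(3) then shows that $H$ and $H'$ have the same number of roots, and that these two linear forms are proportional. By (\ref{positive}) again, there is a constant $C>0$ with
\begin{equation}\label{vv}
v_\kappa^H=C\,v_\kappa^{H'}\qquad\text{for all $T$ and all }\kappa\in\fK(T).
\end{equation}

Sum (\ref{vv}) over $\kappa$ and evaluate at $Z+\lambda X$, for small $\lambda$. The term of a lift $j$ is a positive multiple of $|\lambda|^{|R_j\cap R_Z|/2}$. The coefficients of $|\lambda|^{|R_Z|/2}$ give (a).

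Let $j'$ be elliptic. By (\ref{vv}) there is a lift $j$ with $\kappa_j=\kappa_{j'}$. It is elliptic too, and $\Delta\varphi(jX)=\Delta'\varphi(j'X)$. The terms of top degree show that $|D_H(jX)|/|D_{H'}(j'X)|$ is constant on the regular set of $\ft$. Comparing orders of vanishing at $Z$ gives (b).
\end{proof}

\subsection{Root systems with Galois action}

The following proposition completes the proof of theorem \ref{main}.

\begin{proposition}
Let $G$ be the product of a torus and a simply connected semisimple group. Let $H'$ be an endoscopic group and $H$ a companion satisfying \textup{(a)} and \textup{(b)}. Then $H$ is equivalent to an endoscopic group of $G$.
\end{proposition}

\begin{proof}
The hypotheses and the conclusion concern only $\Gamma$-stable subsystems of $R$ and $\Gamma$-invariant characters of the coroot lattice. They can be checked on each irreducible component of $R$, after replacing $\Gamma$ by the stabilizer of that component. So we assume that $G$ is absolutely simple and simply connected.

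We begin with three observations.

First, apply (a) to regular $Z$. It shows that the same tori have lifts to $H$ and to $H'$. Let $T_0$ be one of largest split rank among them. It is maximally split in both groups. So on $T_0$, the group $\Gamma$ preserves a basis of the root system of $H$ and a basis of that of $H'$. In particular, if $H'$ is split then so is $H$.

Second, let $s$ define $H'$ as in (\ref{crit}). The component group of the centralizer of $s$ in $\widehat G$ embeds in the fundamental group of $\widehat G$ \cite{St}. Hence $H'$ is split if $G$ has type $G_2$, $F_4$ or $E_8$. In types $E_7$ and $E_6$, the group $\Gamma$ acts on the Dynkin diagram of $H'$ through a group of order dividing $2$ and $6$ respectively.

Third, let $j'$ be an elliptic lift of a torus $T$, and let $j$ be given by (b). Call two roots \emph{linked} if their $\Gamma$-orbits span the same subspace. Every rational Levi subsystem is a union of linkage classes. By (b) and induction on the dimension of the span, $R_j$ and $R_{j'}$ have the same number of roots in each linkage class.

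Call a \emph{factor} of $R_{j'}$ the union $S$ of a $\Gamma$-orbit of irreducible components. Let $\overline S$ be the set of roots in the span of $S$, and put $S_H=R_j\cap\overline S$. By the third observation, $R_j$ is the disjoint union of the $S_H$. Moreover $S_H$ has the same cardinality and the same span as $S$. Finally,
\begin{equation}\label{tight}
S_H=S\quad\text{if $S$ is a union of linkage classes.}
\end{equation}
This applies in particular when $S=\overline S$.

By lemma \ref{lifts}(4), we are free to change the action of $\Gamma$ on the span of each factor $S$ by a cocycle in the Weyl group of $S$. The lift stays elliptic provided the new action on that span has no nonzero invariants.

Suppose $S\neq\overline S$. The group $\Gamma$ permutes the components of $\overline S$ transitively. They are not of type $A$, because a system of type $A$ has no proper subsystem of the same rank. A Levi subsystem of $R$ has at most one component that is not of type $A$. So $\overline S$ is irreducible.

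By (\ref{crit}), the diagram of $S^\vee$ is obtained by deleting one node from the extended Dynkin diagram of $\overline S^\vee$ \cite{BdS}. Its components must be conjugate under $\Gamma$. The subsystem $A_4^2$ of $E_8$ is excluded by the second observation. What remains is listed in cases 1 to 7 below. We use the classification of subsystems of maximal rank \cite{BdS}, \cite{Dy}.

\medskip

\textbf{Case 1.} $S=D_b$ in $\overline S=C_b$, with $b\geq2$. Let $\Gamma$ act on the coordinates through $b$ nontrivial quadratic characters with the required product. A long root is then linked only to itself and its negative. So $S$ is a union of linkage classes, and $S_H=S$.

\textbf{Case 2.} $S=B_a\times B_a$ in $\overline S=B_{2a}$. Let $\tau$ exchange $e_i$ and $e_{a+i}$ for all $i\leq a$. Let $\Gamma$ act through the whole group $\{\pm1,\pm\tau\}$. A root of $\overline S$ outside $S$ has the form $\beta=\pm e_i\pm e_{a+k}$ with $i,k\leq a$. The only roots in the span of its orbit are $\pm\beta$ and $\pm\tau\beta$, and these lie outside $S$. So $S_H=S$ by (\ref{tight}).

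\textbf{Case 3.} $S=C_4$ in $F_4$, or $S=D_8$ in $E_8$, or $S=A_7$ in $E_7$ with nontrivial action on the diagram. We can let $\Gamma$ act on the span of $S$ through $\{\pm1\}$. The linkage classes in $\overline S$ are then the pairs $\{\pm\alpha\}$, and $S_H=S$.

\textbf{Case 4.} $S=D_a\times D_a$ in $\overline S=D_{2a}$, with $a\geq3$. Index the coordinates of the two components by $1,\dots,a$ and $\bar1,\dots,\bar a$. Let $E/F$ be the quadratic extension such that $\Gamma_E$ preserves each component. The action of $\Gamma$ is induced from an action of $\Gamma_E$ on $e_1,\dots,e_a$ by signed permutations. We may choose this action freely, provided we keep the character given by the product of the signs.

Let $\Gamma_E$ act on each of $e_1,\dots,e_{a-2}$ by a nontrivial character that extends to a quadratic character of $\Gamma$. Let it act on the plane of $e_{a-1},e_a$ without invariants, and transitively on the two coordinate lines. This is possible whatever sign character $d$ is required on the plane:
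\begin{itemize}
\item If $d=1$, let $\Gamma_E$ act on $e_{a-1}\pm e_a$ by two distinct nontrivial quadratic characters.
\item If $d$ defines a quadratic extension $E'/E$, take a quadratic extension of $E'$ that is not biquadratic over $E$. Induce its character to $\Gamma_E$, acting on the lines of $e_{a-1}\pm e_a$. The image contains a rotation of order $4$.
\end{itemize}

The subsystem $S_H$ has maximal rank in $D_{2a}$. So it is the union of the $D(B)$, for some partition of the $2a$ indices into blocks $B$. From $|S_H|=|S|$ we get $\sum|B|^2=2a^2$.

For $i\leq a-2$, the rational Levi subsystem $D(\{i,\bar\imath\})$ does not meet $S$, so it does not meet $S_H$. The remaining four indices define a rational Levi subsystem of type $D_4$. It meets $S$, and hence $S_H$, in $8$ roots. So a block contains at most one of $i,\bar\imath$, and at most two of the last four indices. Thus $|B|\leq a$, and there are exactly two blocks, of size $a$.

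The group $\Gamma_E$ fixes the index $1$, so it preserves both blocks. Hence $a-1$ and $a$ lie in the same block. Therefore $S_H=wS$, where $w$ is a product of reflections in roots $e_i-e_{\bar\imath}$ with $i\leq a-2$. The lines of these roots are $\Gamma$-stable, so $w\in W^\Gamma$. It acts trivially on the other factors.

\medskip

If every factor with $S\neq\overline S$ falls under cases 1 to 4, then $R_j=wR_{j'}$ with $w\in W^\Gamma$. So $H$ is equivalent to $H'$. In each of the remaining cases, inspection of the diagram shows that all the other factors satisfy $S=\overline S$. They are therefore common to $R_j$ and $R_{j'}$.

\medskip

\textbf{Case 5.} $S=A_2$ in $G_2$, or $S=A_8$ in $E_8$, or $S=A_7$ in $E_7$ with trivial action on the diagram. Then $H'$ is split, and hence so is $H$. It suffices to show that $S_H$ is conjugate to $S$ under the Weyl group of $\overline S$.

Up to conjugacy, $A_8$ is the only subsystem of rank $8$ in $E_8$ with $72$ roots. Likewise $A_7$ is the only subsystem of rank $7$ in $E_7$ with $56$ roots. In $G_2$, the subsystem $S$ consists of the short roots, and $S_H$ consists of the six short roots or of the six long roots. Apply (a) to the split torus, with $R_Z$ a pair of short roots. It shows that $S_H$ contains a short root.

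\textbf{Case 6.} $S=A_2^3$ in $E_6$. By the second observation, $G$ has type $E_6$. The subsystem $R_j=S_H$ has rank $6$ and $18$ roots, so it is also of type $A_2^3$.

The automorphisms of $E_6$ that preserve a basis of $A_2^3$ form a group $\mathfrak S_3\times\mathbb Z/2$. The factor $\mathfrak S_3$ is the symmetry group of the extended Dynkin diagram. It has two orbits on the six simple roots, as does its subgroup of order $3$. It fixes the characters of order $3$ that define $A_2^3$. The factor $\mathbb Z/2$ exchanges the two orbits and inverts these characters.

Now work on $T_0$. For $H'$, the group $\Gamma$ fixes $s$ and permutes the three components transitively. So it acts on $X^*(T_0)\otimes\mathbb Q$ through a group of order divisible by $3$, with invariants of dimension $2$. Hence $\Gamma$ has two orbits on the simple roots of $H$, and these are the orbits of an element of order $3$. So for $H$ too the action is through $\mathfrak S_3$. It fixes a character defining the root system of $H$, and $H$ is endoscopic by (\ref{crit}).

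\textbf{Case 7.} $S=A_1^4$ in $D_4$. The group $\Gamma$ is transitive on the four components, so $G$ has type $D_n$ by the second observation. The subsystem $S_H$ has rank $4$ and $8$ roots, so it is also of type $A_1^4$.

If $n=4$, then $R_j=S_H$ generates a sublattice of index $2$ in the root lattice. The corresponding character is $\Gamma$-invariant and defines $R_j$. So $H$ is endoscopic.

Let $n>4$. The group $\Gamma$ acts by signed permutations of $e_1,\dots,e_n$. Write $s=(s_1,\dots,s_n)$, up to an overall sign. We have $S=D(I)\sqcup D(I')$, where $I=\{i:s_i=1\}$ and $I'=\{i:s_i=-1\}$ are pairs. Moreover $\sigma s=\varepsilon(\sigma)s$, where $\varepsilon(\sigma)=-1$ exactly when $\sigma$ exchanges $I$ and $I'$. Similarly $S_H=D(B)\sqcup D(B')$, for a pairing of the same four indices. Let $\varepsilon_H$ be the character by which $\Gamma$ exchanges $B$ and $B'$.

We obtain $T_0$ from $T$, up to stable conjugacy, by twisting so that $\Gamma$ preserves a basis of $R_{j'}$. We also obtain it by twisting so that $\Gamma$ preserves a basis of $R_j$. Use the same bases for the common factors. The two actions then agree on the other $n-4$ coordinates. In the first action, $\sigma$ fixes all four remaining coordinate lines if $\varepsilon(\sigma)=1$, and none of them otherwise. The same holds in the second action with $\varepsilon_H$. Counting fixed lines gives $\varepsilon_H=\varepsilon$.

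Define $s'$ to be $1$ on $B$, to be $-1$ on $B'$, and to agree with $s$ elsewhere. Then $\sigma s'=\varepsilon(\sigma)s'$ on $T$, so $s'$ is a $\Gamma$-invariant character of the coroot lattice. It defines $R_j$, and $H$ is endoscopic by (\ref{crit}).
\end{proof}

\begin{thebibliography}{BdS}

\bibitem[AA]{AA} A. Aizenbud and N. Avni, \emph{Representation growth and rational singularities of the moduli space of local systems}, Invent. Math. 204 (2016); arXiv:1307.0371.

\bibitem[Ar]{Ar} J. Arthur, \emph{On local character relations}, Selecta Math. 2 (1996).

\bibitem[BdS]{BdS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949).

\bibitem[Ch]{Ch} S. Cheng, \emph{A global trace formula for reductive Lie algebras and the Harish-Chandra transform on the space of characteristic polynomials}, arXiv:1410.0415.

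\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952).

\bibitem[HC]{HC} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, notes by S. DeBacker and P. J. Sally, Jr., University Lecture Series 16, Amer. Math. Soc., 1999.

\bibitem[KV]{KV} D. Kazhdan and Y. Varshavsky, \emph{On endoscopic transfer of Deligne--Lusztig functions}, Duke Math. J. 161 (2012).

\bibitem[Ko]{Ko} R. Kottwitz, \emph{Transfer factors for Lie algebras}, Represent. Theory 3 (1999).

\bibitem[LS]{LS} R. P. Langlands and D. Shelstad, \emph{On the definition of transfer factors}, Math. Ann. 278 (1987).

\bibitem[LSt]{LSt} T. Levasseur and J. T. Stafford, \emph{Invariant differential operators and an homomorphism of Harish-Chandra}, J. Amer. Math. Soc. 8 (1995).

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Stabilisation de la formule des traces tordue}, vol. 1, Progress in Mathematics 316, Birkh\"auser, 2016.

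\bibitem[Ng]{Ng} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).

\bibitem[Ro]{Ro} J. Rogawski, \emph{An application of the building to orbital integrals}, Compositio Math. 42 (1981).

\bibitem[St]{St} R. Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975).

\bibitem[W1]{W1} J.-L. Waldspurger, \emph{Une formule des traces locale pour les alg\`ebres de Lie $p$-adiques}, J. Reine Angew. Math. 465 (1995).

\bibitem[W2]{W2} J.-L. Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997).

\bibitem[W3]{W3} J.-L. Waldspurger, \emph{Endoscopie et changement de caract\'eristique}, J. Inst. Math. Jussieu 5 (2006).

\bibitem[W4]{W4} J.-L. Waldspurger, \emph{L'endoscopie tordue n'est pas si tordue}, Mem. Amer. Math. Soc. 194 (2008), no. 908.

\bibitem[Wl]{Wl} N. Wallach, \emph{Invariant differential operators on a reductive Lie algebra and Weyl group representations}, J. Amer. Math. Soc. 6 (1993).

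\bibitem[X]{X} J. Xiao, \emph{Endoscopic transfer for unitary Lie algebras}, arXiv:1802.07624.

\end{thebibliography}

\end{document}
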